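\documentclass[aps,twocolumn,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\ev}[1]{\left\langle #1 \right\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\muG}{\mu\mathrm{G}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\begin{document}

\title{Field-Independent Limits on the Magnetic Moments of Astrophysical Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show how a null result from a single supernova can be turned into an exclusion limit on Dirac neutrino magnetic moments, even if the regular magnetic field along the line of sight is unknown. So far, depletion of the neutronisation burst has offered only a discovery reach, because the supernova may sit at a node of the conversion probability. Treating interstellar turbulence in the diffusion limit, we prove a bound on all Legendre moments of the helicity that holds for every regular field. The bound is optimal, since one explicit field configuration saturates it for all moments at once. It depends on a single parameter, the rms line integral $W$ of the turbulent field. An undepleted burst, measured to 10\%, then implies $\mu_\nu < 1.1\times10^{-12}\mu_B\,(\muG\,\mathrm{kpc}/W)$ at 90\% CL. If reconverted neutrinos from the core are absent as well, the projected limit is $2.7\times10^{-13}\mu_B$ for benchmark parameters, below the best existing constraint. For high-energy neutrinos from a point source, we solve the joint evolution of two mass eigenstates in a cell model. We find that flavour ratios remain sensitive to nearly universal moments, down to splittings of about $2\times10^{-16}\mu_B$.
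\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A magnetic field rotates the helicity of a Dirac neutrino that carries a magnetic moment $\mu_\nu$~\cite{Fujikawa}, and shortly after SN~1987A this effect was used to constrain $\mu_\nu$~\cite{SN87}. Right-handed neutrinos produced in a supernova core escape with energies around 100~MeV, and the Galactic field can turn them back into detectable states. Fiorillo et al.\ have recently revisited this argument and find $\mu_{\nu_e} < 4.8\times10^{-13}\mu_B$ at 90\% CL, where $\mu_B$ is the Bohr magneton~\cite{Fiorillo}. This improves on the limit from the tip of the red-giant branch, $1.2\times10^{-12}\mu_B$~\cite{Capozzi}.

Kopp, Opferkuch and Wang proposed to look for the opposite transition~\cite{KOW}. Conversion into right-handed states depletes the neutronisation burst of a Galactic supernova, whose flux is known to about 10\%~\cite{Kachelriess}, and they found a discovery reach of $\text{few}\times10^{-13}\mu_B$. They also showed that flavour ratios of high-energy neutrinos can reveal much smaller moments if these are far from flavour-universal. They stressed, however, that a null result would not give a comparable limit. All neutrinos from one source cross the same field, so the oscillations do not average out, and an unknown field can put the source at a node of the conversion probability. The same node would remove the signal of reconverted core neutrinos.

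In this paper, we will determine how likely it is to sit close to such a node, in the worst case over \emph{all} regular fields. The answer is a closed formula that depends only on the integrated strength of the turbulence, and it converts the discovery search into an exclusion test.

Neutrino precession in random fields has a long history~\cite{Nicolaidis,Loreti,Domokos}, with the emphasis on mean probabilities. Means are not sufficient for a limit from one source. Fluctuations and higher spin moments have been computed for Landau--Zener sweeps with fast noise~\cite{Pokrovsky}. Single turbulent realisations have been sampled numerically in ref.~\cite{KOW}, and they have been treated at small conversion probability for the related case of axions~\cite{Axion}. These works specify the regular field. To our knowledge, the optimal bound over all regular fields is new.

In the second part of the paper, we will show that flavour ratios do not require an $\mathcal{O}(1)$ violation of universality. What matters is the absolute difference between two moments.

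The paper is organised as follows. We introduce the evolution equation in sec.~\ref{sec:mm} and the field model in sec.~\ref{sec:B}. In sec.~\ref{sec:sn} we state the bound and apply it to supernovae, and in sec.~\ref{sec:uhe} we turn to high-energy neutrinos. We discuss our assumptions in sec.~\ref{sec:disc} and conclude in sec.~\ref{sec:concl}. The derivations are given in the appendices.

\section{Neutrino Magnetic Moments}
\label{sec:mm}

We consider Dirac neutrinos with the interaction
\begin{align}
  \mathcal{L} \supset \tfrac12 \mu_{ij} F_{\rho\sigma}\,
  \bar\nu_L^i \sigma^{\rho\sigma} N_R^j + \text{h.c.}
\end{align}
In interstellar fields, transitions between different mass eigenstates are negligible because $\Delta m^2_{ij}/2E \gg |\mu_{ij}| B$~\cite{KOW,Fiorillo}. Each eigenstate is then a two-level system with moment $\mu_i = |\mu_{ii}|$. Until sec.~\ref{sec:uhe} we take the moments to be universal, $\mu_{ij} = \mu_\nu\delta_{ij}$. For propagation along the $z$-axis, the Hamiltonian is\footnote{This is the normalisation of refs.~\cite{Fujikawa,Fiorillo}. The Hamiltonian written in ref.~\cite{KOW} contains an extra factor $1/2$, so moments quoted there should be halved for a comparison.}
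\begin{align}
  H = \mu_\nu \big( B_x \sigma_x + B_y \sigma_y \big) \,.
\end{align}
The Bloch vector $\vec n$ of the helicity state obeys
\begin{align}
  \frac{d\vec n}{dz} = \boldsymbol\Omega \times \vec n \,, \qquad
  \boldsymbol\Omega = 2\mu_\nu \vec B_\perp \,,
  \label{eq:bloch}
\end{align}
with $\vec n(0) = \hat{\vec z}$. After a distance $L$, the conversion probability is
\begin{align}
  \cP = \tfrac12 \big[ 1 - n_z(L) \big] \,.
\end{align}
It is independent of energy, and by unitarity it is the same for $\nu_L \to N_R$ and $N_R \to \nu_L$.

\section{Interstellar Magnetic Fields}
\label{sec:B}

We split the precession vector into two parts, $\boldsymbol\Omega = \boldsymbol\Omega_0 + \delta\boldsymbol\Omega$. The regular part $\boldsymbol\Omega_0(z)$ is left arbitrary. It may contain field reversals, the fields near the source, and a $z$-component due to a matter potential.

The turbulent part is independent of $\boldsymbol\Omega_0$. We describe it in the usual diffusion limit~\cite{Nicolaidis,Loreti,Domokos}, that is, as Gaussian noise with zero mean and
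\begin{align}
  \ev{\delta\Omega_a(z)\,\delta\Omega_b(z')}
     = D(z)\,\delta_{ab}\,\delta(z-z')
  \label{eq:noise}
\end{align}
for $a,b \in \{x,y\}$. The profile $D(z)\geq0$ is also arbitrary. Our results will depend only on its integral,
\begin{align}
  s &\equiv \int_0^L \! dz\, D(z) = 2\mu_\nu^2 W^2 \,, \label{eq:s}\\
  W^2 &\equiv \Big\langle \Big| \int_0^L \! dz\, \delta\vec B_\perp \Big|^2 \Big\rangle \,.
\end{align}
Numerically,
\begin{align}
  \mu_\nu W = 0.0905\, \bigg(\frac{\mu_\nu}{10^{-13}\mu_B}\bigg)
                       \bigg(\frac{W}{\muG\,\mathrm{kpc}}\bigg) \,.
\end{align}

The parameter $W$ is accessible to radio astronomy. Only Fourier modes with $k_z=0$ contribute to a long line integral. In isotropic turbulence with $\nabla\cdot\vec B=0$, such modes share their power equally between the longitudinal and the transverse field. Therefore
\begin{align}
  W^2 = \Big\langle \Big( \int_0^L \! dz\, \delta B_\| \Big)^2 \Big\rangle
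      = \tfrac12\, \delta B^2\, \lambda\, L \,,
  \label{eq:W}
\end{align}
where $\delta B$ is the rms field, and the correlation length $\lambda$ is defined by $\delta B^2\lambda = \int_{-\infty}^{\infty} dz \ev{\delta\vec B(0)\cdot\delta\vec B(z)}$. For uniform electron density, $W$ is thus fixed by the scatter of Faraday rotation measures, whatever the power spectrum. This relation is known from the study of cosmic-ray deflections~\cite{Pshirkov}.

Observations indicate $\delta B \approx 5\,\muG$ near the Sun~\cite{Haverkorn08} and correlation lengths of a few tens of parsec, with smaller values reported in the spiral arms~\cite{Haverkorn08,Haverkorn26}. For a Kolmogorov spectrum, $\lambda$ is one fifth of the outer scale~\cite{Harari}. We will use the three models in table~\ref{tab:limits}, all with $L=10$~kpc. Our benchmark is model~B, which has an outer scale of 100~pc. Model~A has the weak fiducial turbulence of ref.~\cite{KOW}, and model~C has a longer correlation length.

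\section{Supernova Neutrinos}
\label{sec:sn}

\subsection{General Considerations}

The distribution of $\cP$ over turbulent realisations is determined by the averages of the Legendre polynomials $P_\ell(1-2\cP)$. Without a regular field, these are the moments of rotational Brownian motion, $e^{-\ell(\ell+1)s/2}$~\cite{Perrin}. With a regular field, they depend on the entire function $\boldsymbol\Omega_0(z)$.

Our central result, proved in appendix~\ref{app:bound}, is that for every $\boldsymbol\Omega_0(z)$, every $D(z)$ and every $\ell$,
\begin{align}
  \big| \ev{P_\ell(1-2\cP)} \big| \leq \Lambda_\ell(s)
     \equiv \!\! \sum_{j+k=\ell} \!\! c_j c_k\, q^{\,j+k+4jk} \,.
  \label{eq:main}
\end{align}
Here $j,k\geq0$ and
\begin{align}
  q = e^{-s/2} \,, \qquad c_j = \frac{1}{4^j}\binom{2j}{j} \,.
\end{align}
For instance, $\Lambda_1 = q$ and $\Lambda_2 = \frac34 q^2 + \frac14 q^6$. Each $\Lambda_\ell$ decreases with $s$, and $\Lambda_\ell \leq q^\ell$ because the weights $c_jc_k$ add up to one.

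The bound cannot be improved. Equality holds for all $\ell$ simultaneously if the regular field tilts the spin by $90^\circ$ before the turbulent region, vanishes inside it, and undoes the tilt afterwards. The reason is that a spin on the equator of the Bloch sphere is insensitive to the field component parallel to it. We call this the least favourable field.

The probability density of $\cP$ is
\begin{align}
  f(\cP) = \sum_{\ell} (2\ell+1) \ev{P_\ell}\, P_\ell(1-2\cP) \,,
\end{align}
where $\ev{P_\ell}$ denotes the average in eq.~\eqref{eq:main}. Since $|P_\ell|\leq1$, it obeys $f(\cP) \leq f_*(s) \equiv \sum_\ell (2\ell+1)\Lambda_\ell(s)$. Carrying out one of the sums gives
\begin{align}
  f_*(s) = \sum_{j=0}^\infty c_j\, q^j\, h\big(q^{4j+1}\big) \,, \quad
  h(x) = \frac{1+x}{(1-x)^{3/2}} \,.
  \label{eq:fstar}
\end{align}
The chance of finding the supernova near a node is therefore limited by
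\begin{align}
  \mathrm{Prob}(\cP \leq \epsilon) \leq \epsilon\, f_*(s) \,.
  \label{eq:node}
\end{align}
No smaller constant is possible, because the least favourable field has $f(0)=f_*(s)$. At small $s$, $f_*$ scales as $s^{-3/2}$. At $s=1,2,4$ it is $7.2$, $3.0$, $1.5$, and at large $s$ it tends to one. In this last limit $\cP$ is uniformly distributed for any regular field. A uniform distribution was observed numerically for purely turbulent fields in ref.~\cite{KOW}.

In the following, we treat the turbulence as part of the random experiment and the regular field as a nuisance parameter. We exclude a value of $\mu_\nu$ at 90\% CL only if its $p$-value is below $0.1$ for \emph{every} regular field.

\subsection{Depletion of the Neutronisation Burst}

Let $R$ be the ratio of the observed to the predicted number of burst events. We take $R$ to be Gaussian with mean $1-\cP$ and standard deviation $\sigma$, which includes the errors from the flux prediction, the distance and the counting statistics. The $p$-value of a measurement $R_\text{obs}$ is the probability that $R \geq R_\text{obs}$. It equals $\ev{w(\cP)}$, with
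\begin{align}
  w(\cP) = \Phi\bigg(\frac{1-\cP-R_\text{obs}}{\sigma}\bigg)
\end{align}
and $\Phi$ the standard normal distribution function. Equation~\eqref{eq:main} now gives
\begin{align}
  p &\leq \sum_\ell (2\ell+1)\, |w_\ell|\, \Lambda_\ell(s) \,, \label{eq:pburst}\\
  w_\ell &= \int_0^1 \! d\cP\, w(\cP)\, P_\ell(1-2\cP) \,. \notag
\end{align}
The right-hand side decreases monotonically with $\mu_\nu$. The excluded region therefore has none of the gaps that the oscillations in $\cP$ would otherwise produce.

For a projection, we use the median outcome without a magnetic moment, $R_\text{obs}=1$, and we take $\sigma=0.1$ as in ref.~\cite{KOW}. Keeping $\sigma$ fixed is conservative here, since the errors shrink with the flux. We show in appendix~\ref{app:num} that $p<0.1$ for $s\geq2$. An undepleted burst thus implies $\mu_\nu W<1$, or
\begin{align}
  \mu_\nu < 1.1\times10^{-12}\mu_B\, \bigg(\frac{\muG\,\mathrm{kpc}}{W}\bigg)
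  \quad (90\%\ \text{CL}) \,.
  \label{eq:limit}
\end{align}
At $s=1.8$, the least favourable field has $p>0.1$, so eq.~\eqref{eq:limit} is within 6\% of the best field-independent limit this test can give. If the regular field were known to vanish, the threshold would be $s\approx0.8$. Ignorance of the regular field thus costs only a factor $1.6$ in $\mu_\nu$ compared to that case.

At large $s$, the $p$-value levels off at $\sigma/\sqrt{2\pi}\approx0.04$. A much higher confidence level therefore requires a second observable.

\subsection{Reconverted Neutrinos from the Core}

The 100~MeV neutrinos of refs.~\cite{SN87,Fiorillo} provide such an observable. Their expected number is $\kappa\cP$, where
\begin{align}
  \kappa = K\, \big(\mu_\nu/10^{-13}\mu_B\big)^2
\end{align}
is the yield for complete reconversion. Suppose that $n$ events are seen above the energy range of the thermal signal. A background can only lower the probability of seeing at most $n$ events, so
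\begin{align}
  p \leq \Big\langle \sum_{k=0}^{n} e^{-\kappa\cP}\frac{(\kappa\cP)^k}{k!} \Big\rangle
    \leq \frac{(n+1)\, f_*(s)}{\kappa} \,.
  \label{eq:pcore}
\end{align}
In the second step we have used $f\leq f_*$ and extended the integral over $\cP$ to infinity. This bound also decreases monotonically with $\mu_\nu$, and it has no floor.

For $n=0$ the worst case is known exactly. In terms of the modified spherical Bessel functions $i_\ell$, we have $e^{-\kappa\cP} = e^{-\kappa/2}\sum_\ell(2\ell+1)\,i_\ell(\kappa/2)P_\ell(1-2\cP)$. All coefficients are positive, so the least favourable field maximises the probability of seeing no event, for every $\kappa$ and $s$.

The constant $K$ has to come from a supernova model, and we only estimate it. Reference~\cite{Fiorillo} excludes $\mu_{\nu_e}=4.8\times10^{-13}\mu_B$ with the 6.8~kt IMB detector and a source at 49.6~kpc. Such an exclusion needs at least about one expected event. We rescale one event to a distance of 10~kpc and to the 374~kt Hyper-Kamiokande configuration of ref.~\cite{KOW}, which gives
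\begin{align}
  K \approx \frac{1}{4.8^2}\times\frac{374}{6.8}\times\Big(\frac{49.6}{10}\Big)^2 \approx 60 \,.
\end{align}
This underestimates the yield in that reconversion towards SN~1987A is incomplete and emission from the other flavours is omitted. On the other hand, it ignores Earth matter effects and the harder energy cut that a larger detector needs. The resulting uncertainty matters little, because for small $s$ the limit scales as $[(n+1)/(KW^3)]^{1/5}$.

\subsection{Exclusion Reach}

\begin{table}
\centering
\begin{tabular}{cccccc}
\hline\hline
Model & $\delta B$ & $\lambda$ & $W$ & Burst & Core \\
      & [$\muG$] & [pc] & [$\muG$\,kpc] & \multicolumn{2}{c}{[$10^{-13}\mu_B$]} \\
\hline
A & 2 & 2  & 0.20 & 56  & 9.7 \\
B & 5 & 20 & 1.58 & 7.0 & 2.7 \\
C & 5 & 50 & 2.50 & 4.5 & 2.1 \\
\hline\hline
\end{tabular}
\caption{Projected 90\% CL upper limits on a universal Dirac magnetic moment from a supernova at 10~kpc, valid for every regular field. The burst limits assume $R_\text{obs}=1$ and $\sigma=0.1$. The core limits assume $n=0$ and $K=60$. All limits are rounded up.}
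\label{tab:limits}
\end{table}

We collect the projected limits in table~\ref{tab:limits}. In models B and C, the burst alone improves on the red-giant limit. The core channel reaches $(2\text{--}3)\times10^{-13}\mu_B$, which is below the SN~1987A limit and comparable to the discovery reach of ref.~\cite{KOW}. With a single 187~kt tank, the core limits are about 15\% weaker. In model~A the turbulence is too weak to improve on the SN~1987A limit, which shows that a lower bound on $W$ is an essential input.

\section{Ultra-high Energy Neutrinos}
\label{sec:uhe}

For high-energy neutrinos the initial flux is unknown, and only differences between the conversion probabilities $\cP_i$ of the mass eigenstates affect the flavour ratios~\cite{KOW,Popov}. Reference~\cite{KOW} considered moments that differ by $\mathcal{O}(1)$ factors and expected the signal to weaken close to universality. We now determine how close is too close.

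Extragalactic fields can rotate the spin by large angles within one correlation length, so we do not use the diffusion limit here. Instead, we divide the line of sight to a point source into $N$ independent, statistically identical cells of length $d$. In each cell the field is constant, its azimuth is uniformly random, and its strength is drawn independently from an arbitrary distribution. Eigenstate $i$ is rotated by $\theta_i=2\mu_iB_\perp d$ per cell, and $W^2=N\ev{B_\perp^2}d^2$. We define
\begin{align}
  x &= 1-\ev{\cos(\theta_1+\theta_2)} \,, \notag\\
  y &= 1-\ev{\cos(\theta_1-\theta_2)} \,,
\end{align}
and $x_i = 1-\ev{\cos2\theta_i}$. As shown in appendix~\ref{app:two}, the mean square difference is exactly
\begin{multline}
  \ev{(\cP_1-\cP_2)^2} = \frac16 + \frac16\sum_{i=1,2}\Big(1-\frac{3x_i}{4}\Big)^{N} \\
   - \frac{A}{2}(1-\gamma_-)^N - \frac{1-A}{2}(1-\gamma_+)^N \,,
  \label{eq:two}
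\end{multline}
where
\begin{gather}
  \gamma_\pm = \frac{3(x+y)\pm Q}{8} \,, \qquad A = \frac12-\frac{x+y}{2Q} \,, \notag\\
  Q = \sqrt{9(x+y)^2-32xy} \,.
\end{gather}

Consider nearly universal moments, $y\ll\min(x,1)$, that are large enough to randomise each spin, $Nx\gg1$. Up to corrections of order $y/x$, we then have $A=1/3$, $\gamma_-\simeq2y/3$ and $\gamma_+\simeq3x/4$. Moreover, $Ny\simeq2\Delta\mu^2W^2$ with $\Delta\mu=\mu_1-\mu_2$. All powers in eq.~\eqref{eq:two} except the one containing $\gamma_-$ are exponentially small, and we are left with
\begin{align}
  \ev{(\cP_1-\cP_2)^2} \simeq \frac16\Big[1-e^{-\frac43\Delta\mu^2W^2}\Big] \,.
  \label{eq:split}
\end{align}
The common moment has dropped out. It rotates both spins together, while the splitting makes them drift apart.

An rms difference of 10\% is reached at $\Delta\mu\,W=0.22$. For comparison, if only one eigenstate has a moment, then $\ev{\cP^2}=\frac13-\frac12e^{-s}+\frac16e^{-3s}$ for weak cells, and the same rms difference requires $\mu\,W=0.28$. A splitting is thus at least as visible as an isolated moment of the same size.

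The cluster fields of ref.~\cite{KOW} have a strength of about $1\,\muG$, an outer scale of 1~Mpc and a total extent of 20~Mpc. By eq.~\eqref{eq:W}, this corresponds to $W\approx1.4\times10^3\,\muG\,\mathrm{kpc}$, so the 10\% level is reached at
\begin{align}
  |\Delta\mu| \approx 1.7\times10^{-16}\mu_B \,.
\end{align}
For moments of $10^{-13}\mu_B$, this is a violation of universality by only $0.2\%$. The number refers to a typical line of sight, and it is a discovery reach, not an exclusion limit. As in ref.~\cite{KOW}, it presupposes a flavour measurement on a single source.

\section{Discussion}
\label{sec:disc}

\subsection{Assumptions on the Turbulence}

Equations~\eqref{eq:main} to \eqref{eq:node} are exact for the noise model in eq.~\eqref{eq:noise}. That model approximates real turbulence when the spin turns little within a correlation length,
\begin{align}
  \eta \equiv 2\mu_\nu B\lambda \ll 1 \,,
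\end{align}
where $B$ stands for both the turbulent and the regular field strength in the turbulent region. For regular fields no stronger than $\delta B$, we have $\eta\lesssim0.2$ for all entries of table~\ref{tab:limits}. At the red-giant limit, $\eta$ reaches $0.22$ in model~B and $0.54$ in model~C. We have not bounded the corrections at finite $\eta$, and for still larger moments one should rely on the stellar limit.

Within the diffusion limit, the assumptions can be relaxed. Any further random field that is independent of $\delta\boldsymbol\Omega$ can be absorbed into $\boldsymbol\Omega_0$. We apply eq.~\eqref{eq:main} to each of its realisations and average afterwards. This covers independent large-scale or non-Gaussian structures. It also covers anisotropic Gaussian noise, which is the sum of an isotropic part, set by the smaller eigenvalue of the transverse covariance, and an independent remainder. For the same reason, it is safe to underestimate $W$.

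\subsection{Comparison with Other Constraints}

The limit of ref.~\cite{Fiorillo} is based on existing data, whereas table~\ref{tab:limits} contains projections. That limit refers to a $\nu_e$ moment alone and would be somewhat stronger for a universal one. It uses models of the regular field along the high-latitude line of sight to SN~1987A, and it is stable across the eight variants considered there. The next Galactic supernova, which ref.~\cite{Fiorillo} also discusses, will most likely be seen through the disc and its field reversals.

An analysis that assumes a favourable regular field can reach smaller moments than ours. Our limits need no such assumption, and the least favourable field shows that eq.~\eqref{eq:main} cannot be strengthened without one.

\section{Conclusions}
\label{sec:concl}

We have studied what one line of sight can tell us about Dirac neutrino magnetic moments. Our main findings are:
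\begin{itemize}
\item In the diffusion limit, all Legendre moments of the helicity obey the optimal bound~\eqref{eq:main}, whatever the regular field. The probability of a conversion below $\epsilon$ is at most $\epsilon f_*(s)$.
\item An undepleted neutronisation burst gives an exclusion limit, $\mu_\nu W<1$ at 90\% CL for a 10\% measurement.
\item The absence of reconverted core neutrinos gives a stronger limit, projected at $2.7\times10^{-13}\mu_B$ for our benchmark.
\item In a cell model of extragalactic fields, the flavour ratios of a point source respond to splittings of about $2\times10^{-16}\mu_B$, even when the moments themselves are much larger.
\end{itemize}
To set a limit with the next Galactic supernova, it is therefore not necessary to map the magnetic field along its line of sight. It is enough to bound one variance from below, a task suited to Faraday rotation surveys.

\appendix

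\section{Detailed Derivation of the Moment Bound}
\label{app:bound}

Our strategy is to trade the regular field for a moving noise axis, and then to write the averaged evolution as a random product of Lorentz boosts. The size of this product is largest when all boosts are collinear.

\paragraph*{Rotating frame.}
Let $R_0(z)$ be the rotation generated by $\boldsymbol\Omega_0$ alone, and write $\vec n=R_0\tilde{\vec n}$. The vector $\tilde{\vec n}$ starts at $\vec u=\hat{\vec z}$ and moves only under the rotated noise $R_0^{-1}\delta\boldsymbol\Omega$. This noise is isotropic in the plane orthogonal to the non-random unit vector $\vec a(z)=R_0^{-1}(z)\hat{\vec z}$. At the detector, $1-2\cP=\vec v\cdot\tilde{\vec n}(L)$ with $\vec v=R_0^{-1}(L)\hat{\vec z}$. We will prove the bound for arbitrary $\vec u$, $\vec v$ and $\vec a(z)$.

Let $\vec J$ be the angular momentum matrices for spin $\ell$, and let $\mathcal D$ be the corresponding representation. We denote by $|\vec u\rangle$ the state obtained by rotating $|\ell,0\rangle$ from the axis $\hat{\vec z}$ to the axis $\vec u$. For any rotation $R$,
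\begin{align}
  P_\ell(\vec v\cdot R\vec u) = \langle\vec v|\mathcal D(R)|\vec u\rangle \,.
  \label{eq:addition}
\end{align}
In a step with $ds=D\,dz$, the noise produces a rotation vector $\delta\boldsymbol\theta$ with zero mean and covariance $(1-\vec a\vec a^T)\,ds$. To first order in $ds$,
\begin{align}
  \big\langle e^{-i\delta\boldsymbol\theta\cdot\vec J}\big\rangle
    = 1-\tfrac12\big[\ell(\ell+1)-(\vec a\cdot\vec J)^2\big]ds \,.
\end{align}
Different steps are independent, so
\begin{align}
  \ev{P_\ell} = e^{-\ell(\ell+1)s/2}\,
   \langle\vec v|\,\mathcal T e^{\frac12\int ds\,(\vec a\cdot\vec J)^2}|\vec u\rangle \,,
  \label{eq:Texp}
\end{align}
where $\mathcal T$ denotes path ordering. The ordered exponential is a limit of products with piecewise constant $\vec a$. It is thus enough to consider $M$ intervals with axes $\vec a_k$ and lengths $s_k$, where $\sum_k s_k=s$.

\paragraph*{Random boosts.}
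We use the Hubbard--Stratonovich identity
\begin{align}
  e^{s_k(\vec a_k\cdot\vec J)^2/2} = \mathbb E\, e^{\beta_k\,\vec a_k\cdot\vec J} \,,
\end{align}
where $\mathbb E$ averages over independent Gaussian variables $\beta_k$ with zero mean and variance $s_k$. Since $\mathcal D$ extends to $SL(2,\mathbb C)$, the matrix element in eq.~\eqref{eq:Texp} becomes $\mathbb E\,\langle\vec v|\mathcal D(g)|\vec u\rangle$, with
\begin{align}
  g = g_M\cdots g_1 \,, \qquad g_k = e^{\beta_k\,\vec a_k\cdot\boldsymbol\sigma/2} \,.
\end{align}
The singular value decomposition reads $g=Ue^{r\sigma_z/2}U'$, with $U,U'\in SU(2)$ and rapidity $r\geq0$. The unitary factors merely rotate $\vec u$ and $\vec v$ into new unit vectors $\vec u'$ and $\vec v'$. As $e^{rJ_z}$ is positive, the Cauchy--Schwarz inequality gives
\begin{align}
  |\langle\vec v|\mathcal D(g)|\vec u\rangle|^2 \leq
  \langle\vec v'|e^{rJ_z}|\vec v'\rangle\,\langle\vec u'|e^{rJ_z}|\vec u'\rangle \,.
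\end{align}
If $\vec u'$ has polar angle $\alpha$, continuing eq.~\eqref{eq:addition} to an imaginary rotation angle yields
\begin{align}
  \langle\vec u'|e^{rJ_z}|\vec u'\rangle = P_\ell(\cos^2\alpha+\sin^2\alpha\cosh r) \,.
  \label{eq:imag}
\end{align}
The argument lies between $1$ and $\cosh r$, where $P_\ell$ is non-decreasing. The same holds for $\vec v'$, and therefore
\begin{align}
  |\langle\vec v|\mathcal D(g)|\vec u\rangle| &\leq P_\ell(\cosh r) \notag\\
   &= \sum_{j+k=\ell} c_jc_k\cosh[(j-k)r] \,.
  \label{eq:Pcosh}
\end{align}
The last line is the standard Fourier expansion of $P_\ell$. It follows by expanding the generating function $(1-te^{r})^{-1/2}(1-te^{-r})^{-1/2}$, using $\sum_j c_jt^j=(1-t)^{-1/2}$.

\paragraph*{Growth of the rapidity.}
We now show that, for every integer $m$,
\begin{align}
  \mathbb E\cosh(mr) \leq e^{m^2s/2} \,.
  \label{eq:lemma}
\end{align}
Suppose that the product of the first few boosts is $g$, with rapidity $r$. Then $gg^\dagger=\cosh r+\sinh r\;\vec e\cdot\boldsymbol\sigma$ for some unit vector $\vec e$. After one more boost, with parameters $\beta$ and $\vec a$, the rapidity $r'$ satisfies
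\begin{align}
  \cosh r' = \tfrac12\,\mathrm{tr}\big(e^{\beta\vec a\cdot\boldsymbol\sigma}gg^\dagger\big) = X+tY \,.
\end{align}
Here $X=\cosh r\cosh\beta$, $Y=\sinh r\sinh\beta$, and $t=\vec a\cdot\vec e\in[-1,1]$.

We have $\cosh(mr')=T_{|m|}(\cosh r')$, where $T_{|m|}$ is a Chebyshev polynomial. It is convex on $[1,\infty)$, because its leading coefficient is positive and all its zeros lie in $(-1,1)$. The points $X\pm Y=\cosh(r\pm\beta)$ are in this range. The new variable $\beta$ is symmetric and independent of $r$ and $t$, so we may first average over its sign. By convexity,
\begin{align}
  &\tfrac12\big[T_{|m|}(X+tY)+T_{|m|}(X-tY)\big] \notag\\
  &\qquad\leq \tfrac12\big[T_{|m|}(X+Y)+T_{|m|}(X-Y)\big] \notag\\
  &\qquad= \cosh(mr)\cosh(m\beta) \,.
\end{align}
Step $k$ therefore multiplies $\mathbb E\cosh(mr)$ by at most $\mathbb E\cosh(m\beta_k)=e^{m^2s_k/2}$. Starting from $r=0$, eq.~\eqref{eq:lemma} follows by induction. A similar comparison between parallel and orthogonal steps is familiar from the continuous measurement of a qubit~\cite{Jacobs}.

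Combining eqs.~\eqref{eq:Texp}, \eqref{eq:Pcosh} and \eqref{eq:lemma}, we obtain
\begin{align}
  |\ev{P_\ell}| \leq \sum_{j+k=\ell}c_jc_k\,e^{-[\ell(\ell+1)-(j-k)^2]s/2} \,.
\end{align}
Since $\ell(\ell+1)-(j-k)^2=j+k+4jk$, this is eq.~\eqref{eq:main}.

\paragraph*{Saturation.}
For the least favourable field, $\vec a$ is constant in the turbulent region and $\vec u=\vec v$ is orthogonal to it. Then $g=e^{\beta\vec a\cdot\boldsymbol\sigma/2}$, where $\beta=\sum_k\beta_k$ has variance $s$. By eq.~\eqref{eq:imag} with $\alpha=\pi/2$, the matrix element is exactly $P_\ell(\cosh\beta)$, and $\mathbb E\cosh(m\beta)=e^{m^2s/2}$. Hence $\ev{P_\ell}=\Lambda_\ell(s)$ for all $\ell$. If the turbulence fills the whole line of sight, this value is approached by confining the two $90^\circ$ rotations to short segments at its ends.

\paragraph*{The density.}
For $s>0$, the estimate $\Lambda_\ell\leq q^\ell$ makes the Legendre series of $f$ uniformly convergent, so $\cP$ has a continuous density. To evaluate $f_*$, we write $2\ell+1=\frac12[(4j+1)+(4k+1)]$ and use the symmetry in $j$ and $k$:
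\begin{align}
  f_*(s) = \sum_{j\geq0}c_jq^j\sum_{k\geq0}(4k+1)\,c_k\big(q^{4j+1}\big)^k \,.
\end{align}
The inner sum follows from $(1+4x\,\partial_x)(1-x)^{-1/2}=h(x)$, which proves eq.~\eqref{eq:fstar}.

\section{Evaluation of the Limits}
\label{app:num}

For $R_\text{obs}=1$ and $\sigma=0.1$, the integrals defining $w_\ell$ can be extended to infinity with negligible error, since $\Phi(-10)<10^{-23}$. We use
\begin{gather}
  P_\ell(1-2\cP) = \sum_k\binom{\ell}{k}\binom{\ell+k}{k}(-\cP)^k \,, \\
  \int_0^\infty\! d\cP\,\cP^k\,\Phi\Big(\!-\frac{\cP}{\sigma}\Big)
   = \frac{(\sqrt2\sigma)^{k+1}\,\Gamma(1+\frac k2)}{2\sqrt\pi\,(k+1)} \,.
\end{gather}
For $\ell=0,\dots,5$, this gives
\begin{align}
  (2\ell+1)w_\ell ={}& 0.0399,\ 0.1047,\ 0.1325, \notag\\
                     & 0.1199,\ 0.0812,\ 0.0380 \,.
\end{align}
Because $|w_\ell|\leq w_0$ and $\Lambda_\ell\leq q^\ell$, the remaining terms of eq.~\eqref{eq:pburst} add up to at most
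\begin{align}
  w_0\,q^6\bigg[\frac{13}{1-q}+\frac{2q}{(1-q)^2}\bigg] \,.
\end{align}
At $s=2$, the first six terms sum to $0.0966$ and the remainder is below $0.0023$, so $p<0.1$. At $s=1.8$, they sum to $0.1055$ and the remainder is below $0.0044$, so the least favourable field has $p>0.1$.

For the core channel, the fact that $h$ is increasing implies
\begin{align}
  f_*(s) \leq h(q)+h(q^5)\big[(1-q)^{-1/2}-1\big] \,.
\end{align}
At the limits quoted for models A, B and C, we have $s=0.0617$, $0.299$ and $0.452$. The corresponding bounds on $f_*$ are $536$, $42.6$ and $22.7$, while $\kappa\approx5645$, $437$ and $265$. In each case $f_*/\kappa<0.1$.

\section{Joint Evolution of Two Mass Eigenstates}
\label{app:two}

Let $\vec n_1$ and $\vec n_2$ be the two Bloch vectors, and define $C=\ev{\vec n_1\cdot\vec n_2}$ and $Z=\ev{n_{1z}n_{2z}}$. In each cell, both vectors rotate about the same transverse axis $\vec e$, which is independent of their values on entry. It satisfies $\ev{\vec e}=0$ and $\ev{e_ae_b}=\frac12\delta_{ab}$ for $a,b\in\{x,y\}$.

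The scalar product depends only on the relative angle $\delta=\theta_2-\theta_1$, and becomes
\begin{multline}
  \vec n_1'\cdot\vec n_2' = \cos\delta\;\vec n_1\cdot\vec n_2
     + \sin\delta\;\vec n_1\cdot(\vec e\times\vec n_2) \\
     + (1-\cos\delta)(\vec e\cdot\vec n_1)(\vec e\cdot\vec n_2) \,.
\end{multline}
The $z$-components become
\begin{align}
  n_{iz}' = n_{iz}\cos\theta_i+(\vec e\times\vec n_i)_z\sin\theta_i \,.
\end{align}
Averaging, and using $\ev{\cos\theta_1\cos\theta_2}=1-\frac12(x+y)$ and $\ev{\sin\theta_1\sin\theta_2}=\frac12(x-y)$, we find the closed recursion
\begin{align}
  \begin{pmatrix} C'\\ Z' \end{pmatrix}
  = \left[1-\frac14\begin{pmatrix} 2y & 2y\\ y-x & 3x+y \end{pmatrix}\right]
    \begin{pmatrix} C\\ Z \end{pmatrix} .
\end{align}
The subtracted matrix has trace $\frac34(x+y)$ and determinant $\frac12xy$, so its eigenvalues are $\gamma_\pm$. Initially $C=Z=1$, and after one cell $Z=1-\frac12(x+y)$. These conditions fix
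\begin{align}
  Z = A(1-\gamma_-)^N+(1-A)(1-\gamma_+)^N \,.
\end{align}
Setting the two moments equal gives $\ev{n_{iz}^2}=\frac13+\frac23(1-\frac34x_i)^N$, in agreement with the classical theory of multiple scattering~\cite{Goudsmit}. Inserting both results into
\begin{align}
  \ev{(\cP_1-\cP_2)^2} = \tfrac14\big[\ev{n_{1z}^2}+\ev{n_{2z}^2}-2Z\big]
\end{align}
yields eq.~\eqref{eq:two}.

\end{document}
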